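\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\title[Measure solutions of the Boltzmann equation]{On Measure Solutions of the Boltzmann Equation: Short Proofs of Moment Production and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gm}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bb}{\,\mathfrak{b}({\rm d}\theta)}
\newcommand{\nn}{\mathbf{n}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
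We give short, self-contained proofs of the theorems of Lu and Mouhot on the spatially homogeneous Boltzmann equation for hard potentials with measure data of finite mass and energy. A single induction on even moments, normalized by Gaussian moments, yields both polynomial and exponential moment production. It is the same for every exponent $0<\gm\le2$, with or without angular cutoff. It removes the extra angular assumptions previously made for $\gm>1$ and gives absolute constants. Solutions are built from Wild sums. Under Grad's cutoff, uniqueness and stability follow from an inequality for the minimum of two solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lu and Mouhot \cite{LM} proved that every positive measure with finite mass and energy is the initial datum of a conservative solution of the homogeneous Boltzmann equation for hard potentials, and that this solution acquires polynomial and exponential moments at explicit rates. We give a simpler proof of this theorem, in a slightly stronger form, in Sections~\ref{sec2}--\ref{sec4}. Section~\ref{sec5} contains a short proof of their second theorem, on uniqueness and stability under angular cutoff. No result of \cite{LM} is used.

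\subsection{The spatially homogeneous Boltzmann equation}

\subsubsection{The equation}
For $v\in\R^N$, $N\ge2$, the equation is
\begin{equation}\label{B}
\partial_tf_t=Q(f_t,f_t),
\end{equation}
where
\begin{gather*}
Q(f,f)(v)=\iint_{\R^N\times\Sp^{N-1}}B(v-v_*,\sigma)\big(f(v')f(v_*')-f(v)f(v_*)\big)\dd\sigma\dd v_*,\\
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\end{gather*}
Put $\nn=(v-v_*)/|v-v_*|$, or any fixed unit vector if $v=v_*$. We write $\sigma=\cos\theta\,\nn+\sin\theta\,\omega$, with $\theta\in[0,\pi]$ and $\omega$ a unit vector orthogonal to $\nn$.

\subsubsection{The collision kernel}
We take $B=|v-v_*|^\gm b(\cos\theta)$, with $0<\gm\le2$ and $b\ge0$ Borel. In terms of the measure $\mathfrak b({\rm d}\theta)=|\Sp^{N-2}|\,b(\cos\theta)\sin^{N-2}\theta\dd\theta$ on $(0,\pi)$, and with the labels of \cite{LM}, the assumptions are
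\begin{align*}
&\textbf{(H0)}\qquad A_2:=\int\sin^2\theta\bb<\infty,\\
&\textbf{(H1)}\qquad \int\sin^2\theta\,(1+|\log\sin\theta|)\bb<\infty,\\
&\textbf{(H4)}\qquad A_0:=\int\bb<\infty .
\end{align*}
Each implies the preceding one. We exclude the trivial case $A_2=0$, in which $Q=0$.

\subsubsection{Dual form of the collision operator}
Let $\Delta\vp=\vp(v')+\vp(v_*')-\vp(v)-\vp(v_*)$. A bar denotes the mean over $\omega$ at fixed $(v,v_*,\theta)$; for $N=2$ this is a mean over two points. Set
\begin{gather*}
L_B[\Delta\vp](v,v_*)=|\Sp^{N-2}|\int_0^\pi B\;\overline{\Delta\vp}\,\sin^{N-2}\theta\dd\theta,\\
\la Q(\mu,\mu),\vp\ra=\frac12\iint L_B[\Delta\vp]\dd\mu(v)\dd\mu(v_*).
\end{gather*}
The same formulas define the operator for the bounded kernels $B\wedge n=\min\{B,n\}$.

With $\la v\ra=(1+|v|^2)^{1/2}$, let $\cB_s$ be the space of real Borel measures on $\R^N$ with $\|\mu\|_s=\int\la v\ra^s\dd|\mu|<\infty$, and $\cB_s^+$ its positive cone. Narrow convergence is convergence against bounded continuous functions. The space $C_b^2$ consists of the $C^2$ functions that are bounded together with their first and second derivatives.

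\subsection{Previous results and references}

\subsubsection{Cauchy theory}
Under cutoff, well-posedness for $L^1$ data of finite energy is due to Mischler and Wennberg \cite{MW}; see also Lu \cite{Lu}. Without cutoff, weak solutions of finite entropy were constructed by Arkeryd \cite{Ar} and Villani \cite{Vi}. Measure data are reached in \cite{LM} by smoothing them and appealing to the $L^1$ theory. Morimoto, Wang and Yang \cite{MWY} work directly with measures, through the Fourier transform, for $N=3$ and under an angular condition slightly stronger than (H1).

\subsubsection{Polynomial moment bounds}
These rest on inequalities of the type introduced by Povzner \cite{Po}. The appearance of moments at positive times was found by Desvillettes \cite{De} and Wennberg \cite{We}.

\subsubsection{Exponential moment bounds}
Induction on normalized moments goes back to Bobylev \cite{Bo}. Its implementation in \cite{LM} uses fractional binomial expansions, asymptotics for sums of beta functions, the decay rate of an angular remainder, and a separate argument for $\gm=2$. Alonso, Ca\~nizo, Gamba and Mouhot \cite{ACGM} found a simpler method for cutoff kernels, based on partial sums of the exponential series. Taskovi\'c, Alonso, Gamba and Pavlovi\'c \cite{TAGP} extended it to (H0) for $\gm\le1$.

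The work closest to ours is that of Fournier \cite{Fo}. For $N=3$, $\gm\le1$ and kernels with two-sided power-law bounds, he obtains exponential moments of an order higher than $\gm$, which we do not pursue. All of these proofs first establish polynomial bounds and then run a second argument for moments of high order.

\subsection{Definitions of measure solutions}
Both notions are those of \cite{LM}.

\begin{definition}[Measure weak solutions]
Assume (H0). A family $(F_t)_{t\ge0}\subset\cB_2^+$, bounded in $\cB_2$, is a \emph{weak solution} of \eqref{B} if, for every $\vp\in C_b^2$,
\begin{itemize}
\item[(i)] $L_B[\Delta\vp]\in L^1(F_t\otimes F_t)$ for all $t>0$;
\item[(ii)] $t\mapsto\la Q(F_t,F_t),\vp\ra$ lies in $C((0,\infty))\cap L^1_{\rm loc}([0,\infty))$;
\item[(iii)] $\int\vp\dd F_t=\int\vp\dd F_0+\int_0^t\la Q(F_\tau,F_\tau),\vp\ra\dd\tau$ for all $t\ge0$.
\end{itemize}
It is \emph{conservative} if the integrals of $1$, $v$ and $|v|^2$ against $F_t$ are constant on $[0,\infty)$.
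\end{definition}

Taking $\vp=1$ shows that mass is always conserved. Under (H4) one has $Q=Q^+-Q^-$, where
\begin{align*}
\int\psi\dd Q^+(\mu,\nu)&=\iiint B\,\psi(v')\dd\sigma\dd\mu(v)\dd\nu(v_*),\\
\int\psi\dd Q^-(\mu,\nu)&=A_0\iint|v-v_*|^\gm\psi(v)\dd\mu(v)\dd\nu(v_*).
\end{align*}

\begin{definition}[Measure strong solutions]
Assume (H4). A family $(F_t)_{t\ge0}\subset\cB_2^+$, bounded in $\cB_2$, is a \emph{strong solution} if it belongs to $C([0,\infty);\cB_2)\cap C^1([0,\infty);\cB_0)$ and $\frac{\rm d}{{\rm d}t}F_t=Q(F_t,F_t)$.
\end{definition}

A \emph{mild solution} is a measurable function $f_t(v)\ge0$, bounded in $L^1(\la v\ra^2{\rm d}v)$, such that for almost every $v$ the gain and loss terms are locally integrable in time and the time-integrated form of \eqref{B} holds for all $t$.

\subsection{Main results}
For $0\ne F_0\in\cB_2^+$ put
\begin{gather*}
\beta=16\gm A_2\|F_0\|_2,\qquad
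\Theta(t)=\frac{\|F_0\|_2}{\|F_0\|_0}\max\Big\{1,\frac1{\beta t}\Big\},\\
\cK_s(F_0)=\|F_0\|_2\Big(2^{s+7}\frac{\|F_0\|_2}{\|F_0\|_0}\Big(1+\frac1\beta\Big)\Big)^{\frac{s-2}\gm}.
\end{gather*}
We consider weak solutions such that
\begin{equation}\label{E}
\begin{gathered}
\|F_t\|_2\le\|F_0\|_2\quad\text{for all }t>0,\\
t\mapsto\|F_t\|_s\text{ is locally bounded on }(0,\infty)\text{ for all }s>2.
\end{gathered}
\end{equation}

\begin{theorem}[Existence and moment production]\label{theo1}
Assume {\rm(H1)} and let $0\ne F_0\in\cB_2^+$.
\begin{itemize}
\item[(a)] There is a conservative weak solution with datum $F_0$ that satisfies \eqref{E}.
\item[(b)] Every weak solution that satisfies \eqref{E} is conservative.
\item[(c)] For every such solution, all $t>0$ and all $s\ge2$,
\begin{equation}\label{poly}
\|F_t\|_s\le\|F_0\|_2\big(64(s+4)\Theta(t)\big)^{\frac{s-2}\gm}\le\cK_s(F_0)\Big(1+\frac1t\Big)^{\frac{s-2}\gm}.
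\end{equation}
\item[(d)] For every such solution and all $t>0$,
\begin{equation}\label{expo}
\int e^{\alpha(t)\la v\ra^\gm}\dd F_t\le2\|F_0\|_0,\qquad
\alpha(t)=2^{-12}\,\frac{\|F_0\|_0}{\|F_0\|_2}\,(1-e^{-\beta t}).
\end{equation}
\end{itemize}
Parts {\rm(b)}, {\rm(c)} and {\rm(d)} require only {\rm(H0)}.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.3]{LM}, with the same constants $\cK_s$ and $\beta$. There, (d) is proved with $2^{-s_0}$ in place of $2^{-12}$, where $s_0$ depends on $b$ and $\gm$. It is also subject to an extra hypothesis when $\gm>1$: either $\gm<2$ and $\int\sin^{4/\gm-2}\theta\bb<\infty$, or $\gm=2$ and $b\in L^p(\Sp^{N-1})$ for some $p>1$.
\end{remark}

The next statement is \cite[Theorem 1.5]{LM}. Let $\Psi_{F_0}(0)=0$ and
\[
\Psi_{F_0}(r)=r+r^{1/3}+\int_{|v|>r^{-1/3}}|v|^2\dd F_0\qquad(r>0).
\]

\begin{theorem}[Uniqueness and stability under cutoff]\label{theo2}
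Assume {\rm(H4)} and let $0\ne F_0\in\cB_2^+$.
\begin{itemize}
\item[(a)] Conservative weak solutions are strong, and strong solutions are weak.
\item[(b)] A strong solution with $\|F_t\|_2\le\|F_0\|_2$ for all $t$ is conservative.
\item[(c)] There is exactly one conservative strong solution $F_t$ with datum $F_0$. It satisfies \eqref{poly} and \eqref{expo}.
\item[(d)] Let $G_t$ be a conservative strong solution on $[\tau,\infty)$. Then for $t\ge\tau$
\begin{align}
\|F_t-G_t\|_2&\le\Psi_{F_0}(\|F_0-G_0\|_2)\,e^{C(1+t)}&&\text{if }\tau=0,\label{stab0}\\
\|F_t-G_t\|_2&\le\|F_\tau-G_\tau\|_2\,e^{c_\tau(t-\tau)}&&\text{if }\tau>0.\label{stab1}
\end{align}
Here $c_\tau=4A_0(\cK_{2+\gm}(F_0)+\|F_0\|_2)(1+1/\tau)$, and $C$ is an explicit positive continuous function of $\gm,A_0,A_2,\|F_0\|_0,\|F_0\|_2$.
\item[(e)] If $F_0$ has a density $f_0$, then every $F_t$ has a density $f_t$, and $f_t$ is the only conservative mild solution with datum $f_0$.
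\item[(f)] If $F_0$ is not a Dirac mass, there are conservative $L^1$ solutions $f_t^n$, with the mass, momentum and energy of $F_0$, such that $f^n_t\dd v\to F_t$ narrowly for every $t\ge0$.
\end{itemize}
\end{theorem}

\subsection{Strategy and plan of the paper}
Section~\ref{sec2} records the regularity of $L_B$. In Section~\ref{sec3} we bound the even moments of a collision by those of a rotation in Kac's model \cite{Ka}. When these moments are divided by Gaussian moments, the coefficients of the gain terms are binomial probabilities, and their sum is exactly the coefficient of the loss term. Thus the angular integrals need not be estimated one by one.

In Section~\ref{sec4} we prove by induction a bound for the moment of order $2p$ that is proportional to the $(p-1)$-th power of a large parameter. A product of two lower moments contains only the $(p-2)$-th power, so the gain is small compared with the loss for every $p\ge2$. The resulting bound is sharp enough in $p$ to be summed into \eqref{expo}. Existence follows from Wild's series \cite{Wi} and one compactness lemma. In Section~\ref{sec5} we estimate the common part $F_t\wedge G_t$ of two solutions from below, which avoids differentiating $|F_t-G_t|$.

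Several ingredients are borrowed. The induction is of Bobylev's type. From \cite{Fo} we take the use of even moments only, their expansion after averaging in $\omega$, and the first inequality in \eqref{logc}. That paper also absorbs a gain term with no small prefactor, after estimating each angular coefficient. The proof of Theorem~\ref{theo1}(b), the Gronwall scheme near $t=0$ and the smoothing in Section~\ref{sec5} follow \cite{LM}, which builds on \cite{MW,Lu}. Comparison of two solutions with a common lower bound is a familiar device, used for instance by Norris \cite{No} for coagulation.

\section{Regularity estimates on the collision operator}\label{sec2}

The following facts are standard (compare \cite{Vi,LM}). Here and in Section~\ref{sec4}, $(B_n)$ denotes either the constant sequence $B$ or the sequence $B\wedge n$.

\begin{lemma}[Cancellation and continuity]\label{reg}
Assume {\rm(H0)}.
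\begin{itemize}
\item[(I)] Let $\vp\in C^2$, and let $H$ be the maximum of the operator norm of $D^2\vp$ on the ball of radius $(|v|^2+|v_*|^2)^{1/2}$ about $0$. Then
\begin{equation}\label{canc}
|\overline{\Delta\vp}|\le H\,|v-v_*|^2\sin^2\theta .
\end{equation}
\item[(II)] Let $\vp\in C_b^2$, and let $\mu_n\ge0$ converge narrowly to $\mu$ with $\sup_n\|\mu_n\|_6<\infty$. Then $\la Q_{B_n}(\mu_n,\mu_n),\vp\ra\to\la Q_B(\mu,\mu),\vp\ra$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{reg}]
\textbf{Part (I).} Regard $f(\sigma)=\vp(v')+\vp(v_*')$ as a function on the ball $|\sigma|\le1$. It is even, and $\Delta\vp=f(\sigma)-f(\nn)$, so we may assume $\theta\le\pi/2$. Its Hessian is bounded by $M=H|v-v_*|^2/2$. Since $\nabla f(0)=0$, also $|\nabla f(\nn)|\le M$. Now $\overline{\sigma-\nn}=(\cos\theta-1)\nn$ and $|\sigma-\nn|^2=2(1-\cos\theta)$. Taylor's formula at $\nn$ gives $|\overline{\Delta\vp}|\le2M(1-\cos\theta)\le2M\sin^2\theta$.

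\textbf{Part (II).} For fixed $\theta$, the function $\overline{\Delta\vp}$ is continuous in $(v,v_*)$; on the diagonal this follows from \eqref{canc}. By \eqref{canc} and dominated convergence, $L_B[\Delta\vp]$ is continuous. For $|v-v_*|\le R$,
\[
\big|L_B[\Delta\vp]-L_{B\wedge n}[\Delta\vp]\big|\le C_\vp R^2\int_{\Sp^{N-1}}(R^\gm b-n)^+\sin^2\theta\dd\sigma\longrightarrow0 .
\]
Finally $|L_{B_n}[\Delta\vp]|\le C(\la v\ra^4+\la v_*\ra^4)$. So these functions are uniformly integrable with respect to the measures $\mu_n\otimes\mu_n$, which converge narrowly to $\mu\otimes\mu$.
\end{proof}

\section{Moment estimates on the collision operator}\label{sec3}

Let $g_k=1\cdot3\cdots(2k-1)$ be the $2k$-th moment of a standard real Gaussian variable. From $(2k)!=2^kk!\,g_k$ we get
\begin{equation}\label{gauss}
\binom{2p}{2k}=\binom pk\frac{g_p}{g_kg_{p-k}} .
\end{equation}
Clearly $g_kg_{p-k}\le g_p$. For $p\ge2$ we also have
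\begin{equation}\label{Gp}
\frac{2(p-1)}e\le g_p^{1/(p-1)}\le p+1 .
\end{equation}
The lower bound follows from $g_p\ge2^{p-1}(p-1)!$. The upper bound is the inequality between the geometric and arithmetic means of $3,5,\dots,2p-1$.

\subsection{Moment estimates on the kernel}
Write $x=\la v\ra^2$, $y=\la v_*\ra^2$ and
\[
\kappa=\cos^2\frac\theta2,\qquad \pi_{p,k}(\theta)=\binom pk\kappa^k(1-\kappa)^{p-k}.
\]

\begin{lemma}[A Povzner inequality with binomial weights]\label{povzner}
For every integer $p\ge2$,
\begin{equation}\label{pov}
\overline{\Delta\la\cdot\ra^{2p}}\le\sum_{k=1}^{p-1}\pi_{p,k}(\theta)\Big(\frac{g_p}{g_kg_{p-k}}\big(x^ky^{p-k}+x^{p-k}y^k\big)-x^p-y^p\Big).
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{povzner}]
Since $v\cdot\omega=v_*\cdot\omega$, expanding $|v'|^2$ and $|v_*'|^2$ gives
\[
\la v'\ra^2=\kappa x+(1-\kappa)y+\xi\sin\theta,\qquad
\la v_*'\ra^2=(1-\kappa)x+\kappa y-\xi\sin\theta,
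\]
where
\[
\xi=|v-v_*|\,(v\cdot\omega)=(v\cdot\nn)(v_*\cdot\omega)-(v_*\cdot\nn)(v\cdot\omega).
\]
Thus $\xi$ is odd in $\omega$, and $|\xi|\le|v||v_*|\le\sqrt{xy}$ by the Cauchy--Schwarz inequality. Expand $\la v'\ra^{2p}$ in powers of $\xi$. The odd powers have mean zero, and the even powers have nonnegative coefficients. So the mean can only increase if $\xi$ is replaced by $\pm\sqrt{xy}$ with equal probabilities. By \eqref{gauss},
\[
\overline{\la v'\ra^{2p}}\le\frac12\sum_\pm\Big(\sqrt{\kappa x}\pm\sqrt{(1-\kappa)y}\Big)^{2p}
=\sum_{k=0}^p\pi_{p,k}\frac{g_p}{g_kg_{p-k}}x^ky^{p-k},
\]
with $g_0=1$. The same bound with $x$ and $y$ exchanged holds for $v_*'$. Add the two bounds and subtract $x^p+y^p=\sum_{k=0}^p\pi_{p,k}(x^p+y^p)$. The terms $k=0$ and $k=p$ cancel, which leaves \eqref{pov}.
\end{proof}

For $1\le k\le p-1$ we have $\pi_{p,k}\le\frac14\binom pk\sin^2\theta$, so these weights are $\mathfrak b$-integrable under (H0). Their sum is $1-\kappa^p-(1-\kappa)^p\ge2\kappa(1-\kappa)=\frac12\sin^2\theta$. Hence
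\begin{equation}\label{Lambda}
\frac{A_2}2\le\Lambda_p:=\sum_{k=1}^{p-1}\int\pi_{p,k}\bb<\infty .
\end{equation}

\subsection{Moment estimates on the operator}
Let $\mu$ be a probability measure whose moments $m_s=\|\mu\|_s$ are all finite. By H\"older's inequality, $s\mapsto\log m_s$ is convex. Comparing slopes of chords, we get for $0\le r\le s$, and for $2<r\le s$ respectively,
\begin{equation}\label{logc}
\frac{m_{r+\gm}}{m_r}\le\frac{m_{s+\gm}}{m_s},\qquad
\Big(\frac{m_r}{m_2}\Big)^{\frac\gm{r-2}}\le\Big(\frac{m_s}{m_2}\Big)^{\frac\gm{s-2}}\le\frac{m_{s+\gm}}{m_s}.
\end{equation}

\begin{lemma}[Moment inequality]\label{mom}
Assume {\rm(H0)}. For an integer $p\ge2$ put
\[
D=\frac{m_{2p+\gm}}{m_{2p}},\qquad S=\max_{1\le k\le p-1}\frac{g_p}{g_kg_{p-k}}\,m_{2k}m_{2p-2k}.
\]
Then
\begin{equation}\label{momineq}
\big\la Q(\mu,\mu),\la\cdot\ra^{2p}\big\ra\le\Lambda_p\Big(4DS+3m_2m_{2p}-\frac34Dm_{2p}\Big).
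\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{mom}]
We have $|v-v_*|^2\le2x+2y$ and $x\le(|v-v_*|+\la v_*\ra)^2\le\frac43|v-v_*|^2+4y$. Raising these to the power $\gm/2\le1$ gives
\begin{equation}\label{rel}
\tfrac34\la v\ra^\gm-3\la v_*\ra^\gm\le|v-v_*|^\gm\le2\la v\ra^\gm+2\la v_*\ra^\gm .
\end{equation}
By \eqref{pov} and the symmetry between $v$ and $v_*$, the left side of \eqref{momineq} is at most
\[
\Lambda_p\max_{1\le k\le p-1}\iint|v-v_*|^\gm\Big(\frac{g_p}{g_kg_{p-k}}x^ky^{p-k}-x^p\Big)\dd\mu\dd\mu .
\]
By \eqref{rel} and \eqref{logc},
\begin{align*}
\iint|v-v_*|^\gm x^ky^{p-k}\dd\mu\dd\mu&\le2m_{2k+\gm}m_{2p-2k}+2m_{2k}m_{2p-2k+\gm}\\
&\le4Dm_{2k}m_{2p-2k},\\
\iint|v-v_*|^\gm x^p\dd\mu\dd\mu&\ge\tfrac34Dm_{2p}-3m_\gm m_{2p}.
\end{align*}
Since $m_\gm\le m_2$, the lemma follows.
\end{proof}

\section{Construction of weak measure solutions: Proof of Theorem~\ref{theo1}}\label{sec4}

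Dividing $F_t$ by its mass and multiplying $b$ by the same number changes neither the equation nor $\beta$, $\Theta$, $\alpha$. We therefore assume $\|F_0\|_0=1$ and write $E=\|F_0\|_2\ge1$.

\subsection*{Step 1. A priori estimates}
Assume (H0). Let $F_t$ be a weak solution satisfying \eqref{E}, and put $m_s=\|F_t\|_s$.

\subsubsection*{Proof of part (b)}
Let $\vp$ be a polynomial and $\vp_n=\vp\,\chi(\cdot/n)$, where $\chi\in C_c^\infty$ equals $1$ on the unit ball. By \eqref{canc}, $|L_B[\Delta\vp_n]|$ is bounded by a polynomial independent of $n$. Moreover $L_B[\Delta\vp_n]=L_B[\Delta\vp]$ when $n^2\ge|v|^2+|v_*|^2$. By \eqref{E} and dominated convergence,
\[
\int\vp\dd F_t-\int\vp\dd F_{t_0}=\int_{t_0}^t\la Q(F_\tau,F_\tau),\vp\ra\dd\tau\qquad(0<t_0<t),
\]
with a locally bounded integrand. Thus each $m_{2p}$ is locally Lipschitz on $(0,\infty)$, and momentum and energy are constant there.

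As $t\to0$, the weak formulation and conservation of mass show that $F_t\to F_0$ narrowly. The momentum converges because second moments are bounded. The energy converges because $\|F_0\|_2\le\liminf_{t\to0}\|F_t\|_2$ by lower semicontinuity, while $\|F_t\|_2\le\|F_0\|_2$. So $F_t$ is conservative.

\subsubsection*{Proof of part (c)}
Put $W(t)=128\,\Theta(t)\ge128E$. We claim that for all integers $p\ge1$
\begin{equation}\label{claim}
m_{2p}(t)\le E\,\big(g_p\,W(t)^{p-1}\big)^{2/\gm}\qquad(t>0).
\end{equation}
For $p=1$ this is conservation of mass and energy. Let $p\ge2$ and assume \eqref{claim} for all smaller indices. Set
\[
u=\Big(\frac{m_{2p}}E\Big)^{\frac\gm{2p-2}},\qquad \ell=\frac1{g_p^{1/(p-1)}W}=\frac{\min\{1,\beta t\}}{128E\,g_p^{1/(p-1)}} .
\]
Then \eqref{claim} is equivalent to $1/u\ge\ell$.

Consider a time at which $1/u<\ell$, so that \eqref{claim} fails. The induction hypothesis, $g_kg_{p-k}\le g_p$ and $2/\gm\ge1$ give
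\[
S\le E^2\big(g_p\,W^{p-2}\big)^{2/\gm}\le\frac{E}{W^{2/\gm}}\,m_{2p}\le\frac{m_{2p}}{128}.
\]
By \eqref{logc} we also have $D\ge u\ge W\ge128E$. Hence, at almost every such time, \eqref{momineq} and \eqref{Lambda} give
\[
m_{2p}'\le\Big(\frac4{128}+\frac3{128}-\frac34\Big)\Lambda_pDm_{2p}\le-\frac{89}{256}A_2\,u\,m_{2p}.
\]
Using $89/32>e$, then \eqref{Gp}, and then $\beta=16\gm A_2E$, we obtain
\[
\Big(\frac1u\Big)'=-\frac{\gm}{2p-2}\,\frac{m_{2p}'}{u\,m_{2p}}
\ge\frac{89\,\gm A_2}{512(p-1)}\ge\frac{\gm A_2}{8g_p^{1/(p-1)}}\ge\ell' .
\]
So the locally Lipschitz function $(\ell-1/u)^+$ is nonincreasing on $(0,\infty)$. It is at most $\ell$, which tends to $0$ as $t\to0$. It therefore vanishes identically, and \eqref{claim} is proved.

Given $s>2$, take $p=\lfloor s/2\rfloor+1$. By \eqref{logc}, \eqref{claim} and \eqref{Gp},
\[
(m_s/E)^{\frac\gm{s-2}}\le g_p^{1/(p-1)}W\le(p+1)W\le64(s+4)\Theta .
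\]
This is the first inequality in \eqref{poly}. The second follows from $s+4\le2^{s+1}$ and $\max\{1,1/(\beta t)\}\le(1+1/\beta)(1+1/t)$. The case $s=2$ is trivial.

\subsubsection*{Proof of part (d)}
For every integer $q\ge1$ we have $m_{\gm q}\le(384\,q\Theta)^q$. If $\gm q\le2$, this holds because $m_{\gm q}\le E\le\Theta$. If $\gm q>2$, it follows from \eqref{poly}, since $64(\gm q+4)\le384q$ and $E\le(384\,q\Theta)^{2/\gm}$. Now $\alpha\Theta\le2^{-12}$ and $q^q\le e^qq!$, so
\[
\int e^{\alpha\la v\ra^\gm}\dd F_t=\sum_{q\ge0}\frac{\alpha^qm_{\gm q}}{q!}\le\sum_{q\ge0}\Big(\frac{384\,e}{4096}\Big)^q\le2 .
\]

\subsection*{Step 2. Solutions for bounded kernels}
Suppose that $F_0$ is supported in $\{|v|\le R\}$. Fix $n$ and put $\lambda=n|\Sp^{N-1}|$. Define a bilinear map $P$ by
\[
\int\psi\dd P(\mu,\nu)=\frac12\iint\Big(\psi(v)+\psi(v_*)+\frac1\lambda L_{B\wedge n}[\Delta\psi]\Big)\dd\mu(v)\dd\nu(v_*).
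\]
Since $\int(B\wedge n)\dd\sigma\le\lambda$, it sends pairs of probability measures to probability measures. Wild's series is
\begin{gather*}
F_t^n=e^{-\lambda t}\sum_{k\ge1}(1-e^{-\lambda t})^{k-1}P_k,\\
P_1=F_0,\qquad P_k=\frac1{k-1}\sum_{j=1}^{k-1}P(P_j,P_{k-j}).
\end{gather*}
By induction and $|v'|^2+|v_*'|^2=|v|^2+|v_*|^2$, each $P_k$ is a probability measure with $\|P_k\|_2=E$, supported in $\{|v|^2\le kR^2\}$. Hence the series and its termwise derivative converge in every $\cB_s$, locally uniformly in $t\ge0$. Differentiating gives $\frac{\rm d}{{\rm d}t}F_t^n=\lambda\big(P(F_t^n,F_t^n)-F_t^n\big)$. Thus $F_t^n$ is a weak solution for the kernel $B\wedge n$, polynomials are admissible test functions, and $\|F^n_t\|_2=E$.

Drop the negative terms in \eqref{pov}. We have $B\wedge n\le2(x+y)b$, and $x^iy^j\le x^py+xy^p$ whenever $i,j\ge1$ and $i+j=p+1$. It follows that $L_{B\wedge n}[\Delta\la\cdot\ra^{2p}]\le C_pA_2(x^py+xy^p)$, where $C_p$ depends only on $p$. By Gronwall's lemma,
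\begin{equation}\label{propag}
\|F_t^n\|_{2p}\le\|F_0\|_{2p}\,e^{C_pA_2Et}\qquad\text{for all }n.
\end{equation}

\subsection*{Step 3. Compactness and conclusion}
This is the only step that uses (H1).

\begin{proposition}[Compactness of solutions]\label{comp}
Assume {\rm(H1)}. Let $F_t^n$ be weak solutions of unit mass for the kernels $B_n$. Suppose that $F_0^n\to F_0$ narrowly, that $\|F_t^n\|_2=\|F_0^n\|_2\to\|F_0\|_2$, and that
\begin{equation}\label{unif}
\sup_n\sup_{0<t\le T}t^{\frac{s-2}\gm}\|F_t^n\|_s<\infty\qquad\text{for all }s\ge2,\ T>0.
\end{equation}
Then a subsequence converges narrowly, for every $t\ge0$, to a weak solution for $B$ with datum $F_0$ that satisfies \eqref{E}.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{comp}]
Let $\vp\in C_b^2$. By \eqref{canc} and the boundedness of $\vp$, we have $|\overline{\Delta\vp}|\le C_\vp\min\{1,|v-v_*|^2\sin^2\theta\}$. Using \eqref{unif} with $s=2$ and $s=2+\gm$, we get for $0<t\le T$
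\begin{equation}\label{dom}
\begin{gathered}
\iint\big|L_{B_n}[\Delta\vp]\big|\dd F_t^n\dd F_t^n\le C_{\vp,T}\,h(t),\\
h(t):=\int\min\Big\{1,\frac{\sin^2\theta}t\Big\}\bb .
\end{gathered}
\end{equation}
We have $h(t)\le A_2/t$, and by (H1)
\[
\int_0^1h(t)\dd t=\int\sin^2\theta\,\big(1+2|\log\sin\theta|\big)\bb<\infty .
\]
So the functions $t\mapsto\int\vp\dd F_t^n$ are equicontinuous on $[0,T]$. The measures $F_t^n$ are tight, since their energies are bounded. Apply the Arzel\`a--Ascoli theorem and a diagonal extraction to a countable, uniformly dense subset of $C_c^2$. This gives a subsequence such that $F_t^n\to F_t$ narrowly for all $t\ge0$, with $t\mapsto F_t$ narrowly continuous.

By lower semicontinuity, $F_t$ satisfies \eqref{E} and the bounds \eqref{unif}. Hence it satisfies \eqref{dom} with $B$ in place of $B_n$. Lemma~\ref{reg}(II) shows that $\la Q_B(F_t,F_t),\vp\ra$ is continuous for $t>0$, and that it is the pointwise limit of $\la Q_{B_n}(F_t^n,F_t^n),\vp\ra$. By \eqref{dom} and dominated convergence, the integral identity passes to the limit.
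\end{proof}

\subsubsection*{Proof of part (a)}
If $F_0$ has compact support, apply Proposition~\ref{comp} to the solutions of Step~2. They satisfy \eqref{unif} by \eqref{propag}, so we obtain a weak solution satisfying \eqref{E}.

For general $F_0$, let $F_0^n$ be its restriction to $\{|v|\le n\}$, normalized to unit mass ($n$ large). Let $F_t^n$ be the solution for $B$ just obtained from $F_0^n$. By Step~1 these solutions are conservative and satisfy \eqref{poly}. Since $\|F_0^n\|_2\to\|F_0\|_2$, this gives \eqref{unif}. Proposition~\ref{comp} now yields a weak solution with datum $F_0$ satisfying \eqref{E}, and it is conservative by part (b). This proves Theorem~\ref{theo1}.\qed

\section{Uniqueness and stability for angular cutoff: Proof of Theorem~\ref{theo2}}\label{sec5}

Assume (H4); the mass is no longer normalized. From $|v-v_*|\le\la v\ra\la v_*\ra$ and \eqref{rel},
\begin{equation}\label{Qb}
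\begin{aligned}
\|Q^\pm(\mu,\nu)\|_0&\le A_0\|\mu\|_2\|\nu\|_2,\\
\|Q^-(\mu,\nu)\|_2&\le2A_0\big(\|\mu\|_{2+\gm}\|\nu\|_0+\|\mu\|_2\|\nu\|_2\big).
\end{aligned}
\end{equation}
The symmetry $(v,v_*,\sigma)\mapsto(v_*,v,-\sigma)$ shows that $\la Q(\mu,\mu),\vp\ra=\int\vp\dd Q(\mu,\mu)$ for $\vp\in C_b^2$. It also shows that $\|Q^+(\mu,\mu)\|_j=\|Q^-(\mu,\mu)\|_j$ for $\mu\ge0$ and $j=0,2$.

\subsection{The common part of two solutions}

\begin{lemma}[A lower bound for the common part]\label{common}
Let $F_t,G_t$ be strong solutions on $[\tau,\infty)$, and put $K_t=F_t\wedge G_t$, $R_t=|F_t-G_t|$. For $0\le\vp\in C_c$ and $\tau\le r\le t$,
\begin{equation}\label{sub}
\int\vp\dd(K_t-K_r)\ge\int_r^t\!\int\vp\dd\big(Q^+(K_s,K_s)-Q^-(K_s,K_s+R_s)\big)\dd s .
\end{equation}
The same holds if instead $K_t$ and $R_t$ are the absolutely continuous and singular parts of $F_t$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{common}]
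Fix $s$ and let $a(v)=A_0\int|v-v_*|^\gm\dd(K_s+R_s)(v_*)$. Take $h>0$ so small that $ha\le1$ on the support of $\vp$. Both $F_s$ and $G_s$ lie between $K_s$ and $K_s+R_s$. Hence, on that support, both $F_s+hQ(F_s,F_s)$ and $G_s+hQ(G_s,G_s)$ are at least
\[
(1-ha)K_s+hQ^+(K_s,K_s).
\]
These two measures differ from $F_{s+h}$ and $G_{s+h}$ by $o(h)$ in $\cB_0$, and the operation $\wedge$ is Lipschitz in every $\cB_j$. So $s\mapsto\int\vp\dd K_s$ is locally Lipschitz, and its derivative is almost everywhere at least the integrand in \eqref{sub}.

For the last assertion, note that $\mu\mapsto\mu^{\rm ac}$ is a positive linear contraction of each $\cB_j$ that commutes with multiplication by functions. Thus $\frac{\rm d}{{\rm d}t}K_t=Q^+(F_t,F_t)^{\rm ac}-Q^-(K_t,F_t)$. The measure $Q^+(K_t,K_t)$ is absolutely continuous, its density being the gain integral in \eqref{B}. It is at most $Q^+(F_t,F_t)$, hence at most $Q^+(F_t,F_t)^{\rm ac}$.
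\end{proof}

\subsection{Proof of Theorem~\ref{theo2}}

\subsubsection*{Proof of part (a)}
By \eqref{Qb} and the integral identity (iii), a weak solution is Lipschitz in $\cB_0$. If it is conservative, then for every $\rho>0$
\[
\|F_t-F_s\|_2=2\int\la v\ra^2\dd(F_s-F_t)^+\le2\rho^2\|F_t-F_s\|_0+2\int_{\la v\ra>\rho}\la v\ra^2\dd F_s .
\]
Letting $t\to s$ and then $\rho\to\infty$ shows that $F_t$ is continuous in $\cB_2$. By \eqref{Qb}, $Q(F_t,F_t)$ is then continuous in $\cB_0$, and (iii) says that $F_t$ is strong. The converse is immediate from \eqref{Qb}.

\subsubsection*{Proof of parts (b), (c) and (d)}
Let $F_t$ be the solution given by Theorem~\ref{theo1}; it is strong by (a). Let $G_t$ be any strong solution on $[\tau,\infty)$ with $\|G_t\|_2\le\|G_\tau\|_2$. It suffices to prove \eqref{stab0} and \eqref{stab1} for this pair, since the case $\tau=0$, $G_0=F_0$ then gives (b) and (c).

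With $K_t=F_t\wedge G_t$ and $R_t=|F_t-G_t|$, put
\[
d_j(t)=\|F_\tau\|_j+\|G_\tau\|_j-2\|K_t\|_j\qquad(j=0,2).
\]
Since $R_t=F_t+G_t-2K_t$, we have $\|R_t\|_j\le d_j(t)$, with equality if $t=\tau$ or $j=0$. In particular $d_0\le d_2$.

Let $\vp\uparrow\la v\ra^j$ in \eqref{sub}, taking $r>0$ if $j=2$. All terms are finite by $K_s\le F_s$, \eqref{Qb} and \eqref{poly}. The terms $Q^\pm(K_s,K_s)$ cancel, so
\[
d_j(t)\le d_j(r)+2\int_r^t\|Q^-(F_s,R_s)\|_j\dd s .
\]
By \eqref{Qb} and \eqref{poly}, with $\cK=\cK_{2+\gm}(F_0)$,
\begin{align}
d_0(t)&\le d_0(\tau)+2A_0\|F_0\|_2\int_\tau^td_2(s)\dd s,\label{d0}\\
d_2(t)&\le d_2(r)+4A_0\int_r^t\Big(\cK\Big(1+\frac1s\Big)d_0(s)+\|F_0\|_2\,d_2(s)\Big)\dd s .\label{d2}
\end{align}
If $\tau>0$, then \eqref{d2} with $r=\tau$ and Gronwall's lemma give \eqref{stab1}.

Now let $\tau=0$ and $\varepsilon=d_2(0)$. Write $\Psi=\Psi_{F_0}$, and let $C$ denote constants of the kind described in (d). If $\varepsilon>1$, then $d_2\le2\|F_0\|_2+\varepsilon\le C\Psi(\varepsilon)$ and we are done. Otherwise fix $r\in(0,1]$ with $r\ge\varepsilon$, and put $\rho=r^{-1/3}$. Choose $\vp\in C_c$ between $\la v\ra^21_{\{|v|\le\rho\}}$ and $\la v\ra^21_{\{|v|\le2\rho\}}$, so that $\vp\le5\rho^2$. Apply \eqref{sub} on $[0,t]$, drop the gain term and use \eqref{Qb}. For $t\le r$ this gives
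\[
d_2(t)=\varepsilon+2\big(\|K_0\|_2-\|K_t\|_2\big)\le\varepsilon+2\int_{|v|>\rho}\la v\ra^2\dd F_0+C\rho^2r\le C\Psi(r).
\]
Let $M(t)=\max_{[0,t]}d_2$. By \eqref{d0}, $d_0(s)/s\le r/s+CM(s)$. Insert this in \eqref{d2}, and use $r\log(t/r)\le rt+r^{1/3}$ for $t\ge r$. We obtain
\[
M(t)\le C(1+t)\Psi(r)+C\int_0^tM(s)\dd s\qquad(t\ge0).
\]
Gronwall's lemma gives $M(t)\le\Psi(r)e^{C(1+t)}$. Take $r=\varepsilon$, or let $r\to0$ if $\varepsilon=0$. This proves \eqref{stab0}.

\subsubsection*{Proof of part (e)}
Repeat the last argument with $\tau=0$, $G=F$, and with $K_t,R_t$ the absolutely continuous and singular parts of $F_t$. Inequality \eqref{sub} still holds and $K_t\le K_t+R_t=F_t$. Now $d_j=2\|R_t\|_j$, so again $\|R_t\|_j\le d_j$ and $d_0\le d_2$. As $\varepsilon=0$, we conclude that $R_t=0$ for all $t$.

By Fubini's theorem and \eqref{Qb}, the densities form a mild solution after modification on null sets. Conversely, a conservative mild solution satisfies the integral identity (iii). It is therefore strong by the proof of (a), and it coincides with $F_t$ by (c).

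\subsubsection*{Proof of part (f)}
Normalize the mass to $1$. Let $X$ have law $F_0$ and mean $v_0$. Let $Z$ be an independent centered isotropic Gaussian vector with $\mathbb E|Z|^2=\mathbb E|X-v_0|^2>0$. The law $F_0^n$ of
\[
v_0+\sqrt{1-1/n}\,(X-v_0)+Z/\sqrt n
\]
has a density, has the mass, momentum and energy of $F_0$, and tends narrowly to $F_0$. The corresponding conservative solutions have densities by (e), and they satisfy \eqref{unif} by \eqref{poly}. By Proposition~\ref{comp} and Theorem~\ref{theo1}(b), a subsequence converges narrowly at every time to a conservative weak solution with datum $F_0$. By (a) and (c), this solution is $F_t$. This proves Theorem~\ref{theo2}.\qed

\end{document}
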